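\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\AW}{\mathsf{AW}[*]}

\title{Interpreting graphs in independent classes of relational structures}
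\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every hereditary class of finite relational structures which is not monadically dependent interprets all graphs, without parameters or colours, and with preimages computable in polynomial time. It follows that first-order model checking is $\AW$-hard on every such class. This establishes, in every finite relational language, the hardness half of the conjecture that monadic dependence characterises the tractable hereditary classes. The proof extracts a uniform gadget by Ramsey's theorem, glues copies of it along a graph, and recovers the graph from the subsets of low rank in the resulting structure. It generalises results known for graphs, for ordered binary structures, and for monotone classes.
\end{abstract}

\maketitle

\section{Introduction}

The first-order model checking problem asks whether a given finite structure satisfies a given sentence. When parameterised by the sentence it is $\AW$-complete already on graphs \cite{DFT}, and so it is not expected to be fixed-parameter tractable. Seese \cite{Seese} showed that it becomes tractable when the degree is bounded, and the line of work that he started led to the theorem of Grohe, Kreutzer and Siebertz \cite{GKS} for nowhere dense classes. Among classes of graphs closed under subgraphs one can go no further, as the problem is intractable on all those that are somewhere dense \cite{DKT}.

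For \emph{hereditary} classes, i.e.\ those closed under induced substructures, the expected boundary comes from model theory. Following Baldwin and Shelah \cite{BS}, a class is \emph{monadically dependent} if no formula encodes all graphs in colourings of its members, and \emph{monadically independent} otherwise. It is conjectured that a hereditary class of relational structures has fixed-parameter tractable model checking exactly when it is monadically dependent (see e.g.\ \cite{TwIV}, \cite{BDEP}). For graphs this is now a theorem of Dreier, M\"ahlmann and Toru\'nczyk. They proved hardness in \cite{DMT24}, after the edge-stable case was treated in \cite{DEMMPT}, and they recently proved tractability in \cite{DMT26}.

Beyond graphs, hardness has to our knowledge been established only under additional hypotheses: for ordered binary structures \cite{TwIV}, for monotone classes \cite{BDEP}, and most recently for tree-ordered weakly sparse graphs \cite{TOWS}. The closest result in full generality is due to Braunfeld and Laskowski \cite{BL2}, who showed that in a hereditary monadically independent class some formula has the independence property even without colours. This does not yield a reduction, because the set of tuples on which a graph is encoded need not be definable. For graphs, the difficulty is overcome in \cite{DMT24} by means of an explicit list of unavoidable induced subgraphs.

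In this paper we prove the hardness half of the conjecture for all finite relational languages, without any such list. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\Cl$ be a hereditary, monadically independent class of finite structures in a finite relational language. Then there are a parameter-free first-order interpretation $\Int$ and a polynomial-time algorithm which, given a graph $G$, outputs a structure $S_G\in\Cl$ with $O(|V(G)|+|E(G)|)$ elements such that $\Int(S_G)\cong G$. In particular, first-order model checking is $\AW$-hard on $\Cl$.
\end{theorem}

No computability assumption is made on $\Cl$. As further consequences we obtain a tight lower bound under the Exponential Time Hypothesis, and the undecidability of the first-order theory of $\Cl$ (Corollary~\ref{cor:main}).

Our starting point is the method used by Eleftheriadis \cite{E}, building on \cite{BDEP}, to find algebraically universal categories of relational structures. There, canonical Ramsey theory turns a wild class into a single gadget whose points are of four kinds, according to whether they depend on neither, one, the other, or both of two indices. Copies of the gadget are glued along a graph, and the construction is decoded by showing that the gadget maps into the result only in the intended ways. In a hereditary class both the gluing and the decoding need to change. Relations between different copies cannot be deleted, so the gadget has to record them. Moreover, the glued structure may contain many accidental copies of the gadget, as happens for permutations. We therefore recognise the intended copies by the small number of types that the rest of the structure realises over them. We then compare them using test tuples of the least possible length, which are too short to interact with two unrelated copies at once.

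Section~\ref{sec:prelim} fixes notation and states the results that we cite. In Section~\ref{sec:gadgets} we introduce ordered gadgets and find a connected one in every independent class, and in Section~\ref{sec:probes} we equip it with minimal probes. The gluing construction and its sets of low rank are studied in Section~\ref{sec:arrow}. Section~\ref{sec:local} shows that every big set of low rank has a local part, and that a probe which splits such a part must lie next to it. These ingredients are combined in Section~\ref{sec:interpret}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Lang$ is a finite relational language and $r\geq 2$ is an upper bound on its arities. We write $[n]=\{1,\dots,n\}$. Graphs are finite, simple and non-empty. An \emph{interval} is a convex subset of $\Q$, and increasing maps are strictly increasing.

\subsection{Structures and interpretations}

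Substructures are always induced. A class of finite $\Lang$-structures is \emph{hereditary} if it is closed under isomorphism and substructures. The \emph{atomic type} of a tuple $\bar a$ over a set $Y$ is the set of atomic formulas with parameters in $Y$, equalities included, that $\bar a$ satisfies. It is determined by the atomic types over $Y$ of the subtuples of $\bar a$ of length at most $r$, and it can be computed in any substructure containing $\bar a$ and $Y$. From now on, \emph{type} means atomic type.

An \emph{interpretation} $\Int$ consists of first-order $\Lang$-formulas $\nu(\bar x)$, $\varepsilon(\bar x,\bar y)$ and $\eta(\bar x,\bar y)$ without parameters. Suppose that $\nu$ defines a non-empty set of tuples in a finite structure $S$, that $\varepsilon$ defines an equivalence relation on this set, and that $\eta$ induces a graph on the classes. We then denote this graph by $\Int(S)$. The existence of $\Int(S)$ is expressed by a sentence. From a sentence $\psi$ about graphs one computes by substitution a sentence $\psi^\Int$, of length and quantifier rank linear in those of $\psi$, such that $\Int(S)\models\psi$ if and only if $S\models\psi^\Int$.

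\subsection{Monadic dependence}

A class $\Cl$ is \emph{monadically independent} if there is a formula $\theta(\bar x,\bar y)$, using finitely many additional unary predicates, with the following property. For every $n$, some expansion of a member of $\Cl$ contains tuples $(\bar a_i)_{i\in[n]}$ and $(\bar b_J)_{J\subseteq[n]}$ such that $\theta(\bar a_i,\bar b_J)$ holds exactly when $i\in J$. By compactness, the universal theory of $\Cl$ is then not monadically NIP. The only model-theoretic result that we need is the following one, on the pre-coding configurations of \cite{BL1}.

\begin{fact}[{Braunfeld, Laskowski \cite[Theorem 1.2]{BL2}}]\label{fact:BL}
Let $T$ be a universal theory that is not monadically NIP. Then there are a model of $T$, an existential formula $\phi(\bar x,\bar y,z)$ with parameters, tuples $(\bar d_s)_{s\in\Q}$, and elements $c_{st}$ for $s<t$, such that $\phi(\bar d_s,\bar d_t,c_{st})$ holds, while $\phi(\bar d_{s'},\bar d_t,c_{st})$ and $\phi(\bar d_s,\bar d_{t'},c_{st})$ fail for all $s'<s$ and $t'>t$.
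\end{fact}

\begin{corollary}\label{cor:BL}
Let $\Cl$ be hereditary and monadically independent. There is an existential formula $\phi(\bar x,\bar y,z)$ without parameters such that, for every $n$, some $S_n\in\Cl$ contains tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$, for $i,j\in[n]$, which satisfy $\phi(\bar a_i,\bar b_j,c_{ij})$ and
\begin{equation}\label{eq:neg}
\neg\phi(\bar a_{i'},\bar b_j,c_{ij})\ \text{ for } i'>i,\qquad
\neg\phi(\bar a_i,\bar b_{j'},c_{ij})\ \text{ for } j'>j.
\end{equation}
\end{corollary}

\begin{proof}
Apply Fact~\ref{fact:BL} to the universal theory of $\Cl$. Let $\bar a_i$ consist of $\bar d_{-i}$ and the parameters, let $\bar b_j=\bar d_j$, and rename $c_{-i,j}$ as $c_{ij}$. Let $S_n$ be a finite substructure containing all of these, together with witnesses for the formulas $\phi(\bar a_i,\bar b_j,c_{ij})$. It belongs to $\Cl$, since omitting a given finite structure is a universal property. The conditions (\ref{eq:neg}) are universal, so they pass to $S_n$.
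\end{proof}

\subsection{Ramsey theory}

Besides the finite Ramsey theorem, we use its product version.

\begin{fact}[{\cite[Section 5.1]{GRS}}]\label{fact:ramsey}
For all $k$ and $c$ there is $n$ such that, whenever the pairs $(I,J)$ of $r$-element subsets of $[n]$ are coloured with $c$ colours, there are $k$-element sets $I_0,J_0\subseteq[n]$ for which all pairs with $I\subseteq I_0$ and $J\subseteq J_0$ have the same colour.
\end{fact}

\section{Ordered gadgets}\label{sec:gadgets}

For the rest of the paper we fix a hereditary, monadically independent class $\Cl$. The next definition retains the four kinds of points of the gadgets in \cite{E}, but lets the relations between copies depend on the order of their indices. It is also a quantifier-free version of the indiscernible partitions in \cite{BL2}.

\begin{definition}
Let $P,A,B,C$ be disjoint finite sets, whose members we call \emph{sorts}, and consider the set
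\[P\sqcup(A\times\Q)\sqcup(B\times\Q)\sqcup(C\times\Q\times\Q).\]
For $a\in A$, $b\in B$ and $c\in C$, we say that $(a,i)$ and $(c,i,j)$ have \emph{row} $i$, and that $(b,j)$ and $(c,i,j)$ have \emph{column} $j$. Elements without a column are called \emph{hubs}. Two tuples are \emph{similar} if corresponding entries have the same sort, and the rows, as well as the columns, of any two entries compare in the same way in both tuples.

An \emph{ordered gadget} is an $\Lang$-structure $\Gamma$ on such a set in which similar tuples have the same type. It \emph{lies in} $\Cl$ if all its finite substructures belong to $\Cl$.
\end{definition}

An ordered gadget is thus described by a finite table. We write $M_{ij}$ for the tuple that lists one element of each sort, taken in row $i$ and column $j$ where applicable. All these tuples are similar.

Given $W\subseteq B\cup C$, we may \emph{pin} the sorts in $W$, as follows. Let $\Gamma^W$ be the substructure of $\Gamma$ consisting of the hubs, the elements in column $0$ with sort in $W$, and the elements in positive columns with sort outside $W$. After identifying the positive rationals with $\Q$, this is again an ordered gadget, in which the sorts in $W\cap B$ have joined $P$ and those in $W\cap C$ have joined $A$. Subsets of $A\cup C$ can be pinned to row $0$ in the same way.

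\begin{definition}
An ordered gadget is \emph{linked} if $C\neq\emptyset$ and the following holds for every non-empty $U\subseteq C$. The type of $M_{ij}$ changes when its entries with sort in $U$ are moved to a column $j'<j$, and it also changes when they are moved to a row $i'<i$.
\end{definition}

The proof of the next lemma plays the role of the argument in \cite{E} about the connected components of a primitive positive formula.

\begin{lemma}\label{lem:linked}
Some linked ordered gadget lies in $\Cl$.
\end{lemma}

\begin{proof}
Let $\phi=\exists\bar w\,\delta(\bar x,\bar y,z,\bar w)$ be the formula from Corollary~\ref{cor:BL}, with $\delta$ quantifier-free. Call an ordered gadget \emph{coding} if it lies in $\Cl$ and sorts can be assigned to the variables of $\delta$ as follows. The variables in $\bar x$ receive sorts in $P\cup A$, those in $\bar y$ receive sorts in $P\cup B$, and the corresponding entries $\bar a_i,\bar b_j,c_{ij},\bar w_{ij}$ of $M_{ij}$ satisfy $\delta(\bar a_i,\bar b_j,c_{ij},\bar w_{ij})$ and (\ref{eq:neg}).

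\begin{claim}
There is a coding gadget.
\end{claim}

\begin{claimproof}
In each $S_n$, choose assignments $e_{ij}$ to the variables of $\delta$ which satisfy $\delta$ and extend $\bar a_i,\bar b_j,c_{ij}$. Colour a pair $(I,J)$ of $r$-element sets by the type of the tuple listing the values of the $e_{ij}$, for $(i,j)\in I\times J$, in lexicographic order. By Fact~\ref{fact:ramsey}, a single colour occurs on arbitrarily large homogeneous subgrids. Discard the last $r$ rows and columns of each of these. In what remains, the truth of an atomic formula at $e_{i_1j_1}(x_1),\dots,e_{i_kj_k}(x_k)$ depends only on the variables, on the order of the $i$'s, and on the order of the $j$'s.

The same rule defines a structure $\Gamma$ consisting of elements $e_{ij}(x)$ for $i,j\in\Q$, some of which it identifies. Each finite part of $\Gamma$ embeds in some $S_n$ through increasing maps on the indices. Hence its finite substructures belong to $\Cl$, every $e_{ij}$ satisfies $\delta$, and (\ref{eq:neg}) holds because $\phi$ is existential.

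It remains to determine the identifications. Say that a variable $x$ \emph{ignores rows} if $e_{ij}(x)$ does not depend on $i$, and similarly for columns. Suppose that $e_{ij}(x)=e_{i'j'}(y)$. If $i\neq i'$, choose $i''\neq i'$ on the same side of $i$ as $i'$. Then $e_{i'j'}(y)=e_{ij}(x)=e_{i''j'}(y)$, so $y$ ignores rows, and by symmetry so does $x$. Likewise, if $j\neq j'$ then both variables ignore columns. In every case $e_{ij}(x)=e_{ij}(y)$, and so this holds for all $i,j$. We take as sorts the classes of variables under the latter equality. A sort is placed in $P$, $A$, $B$ or $C$ according to whether it ignores both indices, only columns, only rows, or neither. This makes $\Gamma$ a coding gadget.
\end{claimproof}

Choose a coding gadget $\Gamma$ with $|C|$ least. The sort of $z$ is in $C$. Indeed, if $c_{ij}=c_{ij'}$ for some $j<j'$ then $\phi(\bar a_i,\bar b_{j'},c_{ij})$ holds, contrary to (\ref{eq:neg}), and the same applies to rows.

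Let $U\subseteq C$ be non-empty, and suppose that moving the entries with sort in $U$ to an earlier column preserves the type of $M_{ij}$. Then $\delta$ is still satisfied in $\Gamma^U$. If the sort of $z$ is in $U$, this gives $\Gamma\models\phi(\bar a_i,\bar b_j,c_{i0})$ for $j>0$, contradicting (\ref{eq:neg}). Otherwise the tuples $\bar a_i,\bar b_j,c_{ij}$ are unaffected by the pinning, and (\ref{eq:neg}) passes to the substructure $\Gamma^U$. Then $\Gamma^U$ is coding, which contradicts the minimality of $|C|$. The argument for rows is symmetric.
\end{proof}

We next make sure that the columns of the gadget cannot be taken apart. For a set $I$ of rows, let $\Pos(I)=B\cup(C\times I)$ be the set of \emph{positions} over $I$. An element $(b,j)$ has position $b$, an element $(c,i,j)$ has position $(c,i)$, and hubs have no position.

\begin{definition}
A set $V\subseteq\Pos(I)$ is \emph{free} if $\bar u\bar v$ and $\bar u\bar v'$ have the same type whenever
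\begin{itemize}
\item every entry of $\bar u$ is in $P\cup(A\times I)$ or has position in $\Pos(I)\setminus V$;
\item every entry of $\bar v$ has position in $V$;
\item $\bar v'$ is obtained by applying an increasing map to the columns of $\bar v$.
\end{itemize}
\end{definition}

It suffices to check this when $\bar u\bar v$ has length at most $r$. The complement of a free set is also free: up to similarity, moving one part by an automorphism of $(\Q,<)$ is the same as moving the other part by its inverse.

\begin{lemma}\label{lem:connected}
Among the linked ordered gadgets lying in $\Cl$, let $\Gamma$ have $|B|+|C|$ least, and put $h_0=r2^{|C|}$. If $|I|\geq h_0$, then the only free subsets of $\Pos(I)$ are $\emptyset$ and $\Pos(I)$.
\end{lemma}

\begin{proof}
Let $V$ be free, and write $V_i=\{c\in C:(c,i)\in V\}$ for $i\in I$. There are $r$ rows in $I$ on which $V_i$ takes the same value $V_*$. Let $W=(V\cap B)\cup V_*$. Any tuple of length at most $r$ is similar to one that uses only these rows. Therefore the positions with sort in $W$ form a free subset of $\Pos(\Q)$.

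Suppose that $W$ is neither empty nor all of $B\cup C$. Replacing $V$ by its complement if necessary, we may assume that $C\not\subseteq W$. The tuples that have to be compared in order to see that $\Gamma^W$ is linked arise from the corresponding tuples of $\Gamma$ by moving the entries with sort in $W$ from column $j$ to column $0$. By freeness, this preserves their types. So $\Gamma^W$ is linked, contrary to the choice of $\Gamma$.

After complementing $V$ if necessary, we thus have $W=\emptyset$, and in particular $V\cap B=\emptyset$. For any $i\in I$, freeness now says that moving the entries of $M_{ij}$ with sort in $V_i$ to an earlier column preserves its type. As $\Gamma$ is linked, $V_i=\emptyset$. Hence $V=\emptyset$.
\end{proof}

\section{Probes}\label{sec:probes}

We shall detect the rows used by a set through tuples that have many different types over it. The length of these tuples will be minimised.

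\begin{definition}
An \emph{$(\ell,q)$-probe of size $m$} is a sequence $\pi=(\bar z_1,\dots,\bar z_m,\bar p)$, where the $\bar z_k$ are $\ell$-tuples and $\bar p$ is a $q$-tuple. It \emph{splits} a set $Y$ if the tuples $\bar z_k\bar p$, for $k\in[m]$, have pairwise distinct types over $Y$. It \emph{avoids} $Y$ if $Y$ contains no hubs and the columns of $Y$ lie in an interval that contains no column of an entry of $\pi$.
\end{definition}

Note that a probe which splits a set also splits every superset.

\begin{proposition}\label{prop:gadget}
There are an ordered gadget $\Gamma$ lying in $\Cl$, and integers $h_0,\ell,m_1\geq1$ and $q\geq0$, with the following properties.
\begin{enumerate}[{\rm (G1)}]
\item If $|I|\geq h_0$, then the only free subsets of $\Pos(I)$ are $\emptyset$ and $\Pos(I)$.
\item For every $m$, some $(\ell,q)$-probe of size $m$ consisting of hubs splits a finite set that contains no hubs.
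\item If $\ell'<\ell$ and $q'\leq q+\ell$, then no $(\ell',q')$-probe of size $m_1$ splits a finite set which it avoids.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma_0$ and $h_0$ be given by Lemma~\ref{lem:connected}. Call $\ell$ \emph{adequate} if, for some $q$, there are arbitrarily large $(\ell,q)$-probes in $\Gamma_0$ which split a finite set that they avoid.

We first show that $|A|$ is adequate. Let $\bar p$ list $P$, let $\bar z_k$ list the hubs in row $k$, and let $Y$ consist of the elements in column $0$ with position in $\Pos([m])$. Take $k<k'$ in $[m]$. Replacing $\bar z_k$ by $\bar z_{k'}$ in $M_{k0}$ gives the same tuple as moving the entries of $M_{k'0}$ with sort in $C$ to row $k$. As $\Gamma_0$ is linked, this tuple does not have the type of $M_{k0}$. So $\bar z_k\bar p$ and $\bar z_{k'}\bar p$ have different types over $Y$.

Let $\ell$ be the least adequate number, and fix a corresponding $q$. Clearly $\ell\geq1$, and minimality gives an $m_1$ for which $\Gamma_0$ satisfies (G3).

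To obtain (G2), take a large $(\ell,q)$-probe that splits a finite set $Y$ and avoids it, as witnessed by an interval $J$. By the pigeonhole principle, we may pass to any prescribed number $m$ of the $\bar z_k$ such that the tuples $\bar z_k\bar p$ are similar, and corresponding entries have their columns on the same side of $J$. Now give every entry of $\bar z_k$ the column of the corresponding entry of $\bar z_1$. For all $\bar y$ from $Y$, this replaces $\bar z_k\bar p\bar y$ by a similar tuple. So the probe still splits $Y$, and it now uses at most $\ell+q$ columns. Applying an increasing map, we may assume that the columns of $Y$ lie in the interval $(0,1)$ and that those of the probe lie in
\[F=\{-(\ell+q),\dots,-1\}\cup\{2,\dots,\ell+q+1\}.\]

The set $F$ does not depend on $m$. Let $\Gamma$ be the substructure of $\Gamma_0$ consisting of the hubs and the elements with column in $(0,1)\cup F$. We regard it as an ordered gadget by identifying $(0,1)$ with $\Q$ and declaring the elements with column in $F$ to be hubs of finitely many new sorts. Then (G2) holds. Deleting the new hubs leaves a copy of $\Gamma_0$, so a set which is free for $\Gamma$ is free for $\Gamma_0$, and (G1) follows. Finally, a probe that avoids a set in $\Gamma$ also avoids it in $\Gamma_0$, which gives (G3).
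\end{proof}

From now on $\Gamma,h_0,\ell,q$ and $m_1$ are fixed, and \emph{probe} means $(\ell,q)$-probe unless stated otherwise.

\section{The arrow construction}\label{sec:arrow}

We now glue copies of the gadget along a graph. Every vertex receives many rows and every edge receives many columns. For a set $I$ of rows and a column $j$, let $\Col(I,j)$ be the set of elements with column $j$ and position in $\Pos(I)$.

\begin{definition}
Fix integers $h\geq h_0$ and $K\geq1$, and let $H$ be a graph. Assign to the vertices $v$ of $H$ disjoint sets $I_v$ of $h$ consecutive integers, called \emph{bands}. Assign to the edges $e$ of $H$ disjoint sets $J_e$ of $K$ consecutive integers. The \emph{block} of an edge $e=uv$ is
\[T_e=\bigcup_{j\in J_e}\Col(I_u\cup I_v,j),\]
and $H\star\Gamma$ is the substructure of $\Gamma$ on the set
\[P\ \cup\ \bigcup_{v\in V(H)}(A\times I_v)\ \cup\ \bigcup_{e\in E(H)}T_e.\]
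\end{definition}

We write $S=H\star\Gamma$, and note that $S\in\Cl$. Each column of $S$ has $\kappa=|B|+2h|C|$ elements. When we treat a band as an interval we mean its convex hull. In this section and the next, all numerical bounds may depend on $\Gamma$ and, unless stated otherwise, on $h$. They never depend on $K$ or $H$.

The following measure is of the kind that underlies rank-width \cite{OS} and partition-width \cite{Blu}.

\begin{definition}
The \emph{rank} $\rk(X)$ of a set $X\subseteq S$ is the number of types over $X$ that are realised by tuples of length at most $r$ from $S\setminus X$.
\end{definition}

\begin{lemma}\label{lem:run}
There is $\rho_0$ such that every union of consecutive columns of a block has rank at most $\rho_0$.
\end{lemma}

\begin{proof}
Let $X$ be such a union. The type over $X$ of a tuple from $S\setminus X$ is determined by its similarity class, by how its rows compare with the $2h$ rows of the block, and by the side of $X$ on which each of its columns lies.
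\end{proof}

Arbitrary subsets of a set of low rank may have high rank, but the following ones do not.

\begin{lemma}\label{lem:subsets}
There is a function $f$, non-decreasing in both arguments, such that the following hold for every $X\subseteq S$ with $\rk(X)\leq\rho$.
\begin{enumerate}[{\rm (i)}]
\item Deleting at most $t$ elements from $X$ leaves a set of rank at most $f(\rho,t)$.
\item If $X$ consists of hubs and $R$ is an interval, then $X\cap(A\times R)$ has rank at most $f(\rho,0)$.
\item If $X$ is contained in a block and $J$ is an interval, then the set of elements of $X$ with column in $J$ has rank at most $f(\rho,0)$.
\item If $|X|\leq K-r$, then deleting from $X$ all elements of any family of blocks leaves a set of rank at most $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ be the set in question. Suppose that, for every tuple $\bar q$ of length at most $r$ from $S\setminus X$, the tuples of length at most $r$ from $X\setminus Y$ realise at most $c$ types over $Y\cup\bar q$. We claim that $\rk(Y)\leq2^{r+1}\rho c$. Indeed, a tuple outside $Y$ is a shuffle of a tuple $\bar y_1$ outside $X$ and a tuple $\bar y_2$ from $X\setminus Y$. Replacing $\bar y_1$ by a fixed representative $\bar q$ of its type over $X$ does not change the type of $\bar y_1\bar y_2$ over $Y$. The latter is therefore determined by $\bar q$ and by the type of $\bar y_2$ over $Y\cup\bar q$.

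In (i), we can bound $c$ in terms of $t$. In (ii), the type of $\bar y_2$ over $Y\cup\bar q$ is determined by the similarity class of $\bar y_2\bar q$ and by the side of $R$ on which each row of $\bar y_2$ lies. In (iii), it is determined by the similarity class of $\bar y_2\bar q$, by which of the $2h$ rows of the block its entries occupy, and by the side of $J$ on which each of its columns lies. So $c$ is bounded in these cases too.

For (iv), observe that every block has at least $r$ columns disjoint from $X$. Take a tuple of length at most $r$ outside $Y$. In each deleted block, move the entries of the tuple into such columns by an increasing map. As $Y$ does not meet these blocks, the type over $Y$ is unchanged. The new tuple lies outside $X$, so at most $\rho$ types occur.
\end{proof}

Property (G1) implies that a set of low rank tears few columns.

\begin{lemma}\label{lem:torn}
There is a non-decreasing function $b$ with the following property. Let $X\subseteq S$ have rank at most $\rho$, and let $I$ be a band or a union of two bands. Then there are at most $b(\rho)$ columns $j$ such that $\Col(I,j)$ is contained in $S$ and meets both $X$ and $S\setminus X$.
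\end{lemma}

\begin{proof}
Suppose that the number of such columns is sufficiently large in terms of $\rho$ and $h$. On many of them, the elements of $\Col(I,j)\setminus X$ occupy the same set $V$ of positions, and $\emptyset\neq V\neq\Pos(I)$. For a set $J$ of $r$ of these columns, let $\bar v(J)$ be the tuple that lists first the hubs in $(P\cup(A\times I))\setminus X$, and then, column by column, the elements with column in $J$ and position in $V$. This is a tuple of bounded length outside $X$, so the number of possibilities for its type over $X$ is bounded in terms of $\rho$ and $h$. By Ramsey's theorem there is a set $J_0$ of $3r$ columns such that this type is the same for all $J\subseteq J_0$.

We show that $V$ is free, which contradicts (G1). Let $\bar u,\bar v,\bar v'$ be as in the definition of freeness, with $\bar u\bar v$ of length at most $r$. Together they use at most $2r$ columns. By similarity we may assume that these are among the first $2r$ columns of $J_0$. Extend the sets of columns of $\bar v$ and of $\bar v'$ to $r$-element sets $J$ and $J'$ by adding columns from the end of $J_0$. Then $\bar v$ and the entries of $\bar u$ outside $X$ occupy the same places in $\bar v(J)$ as $\bar v'$ and those entries occupy in $\bar v(J')$. All remaining entries of $\bar u$ are in $X$. Since $\bar v(J)$ and $\bar v(J')$ have the same type over $X$, the tuples $\bar u\bar v$ and $\bar u\bar v'$ have the same type.
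\end{proof}

\section{Local sets}\label{sec:local}

A set of low rank need not resemble a block. It may consist of hubs, or be spread over many blocks. We do not classify such sets. Instead we show that each of them, if big enough, contains a part on which the behaviour of a given probe is under control.

\begin{definition}
Let $Z\subseteq S$. A set $Y\subseteq S$ is \emph{$Z$-local} if one of the following holds.
\begin{enumerate}[{\rm (L1)}]
\item $Y\subseteq A\times R_1$, where $R_1$ is an interval containing no row of $Z$.
\item $Y$ contains no hubs, and its columns lie in an interval $J$ containing no column of $Z$. Moreover, there is an edge $v_1v_2$ of $H$ such that the rows of $Y$ lie in $R_1\cup R_2$, where each $R_k$ is either the band $I_{v_k}$ or an interval containing no row of $Z$.
\end{enumerate}
In the second case we call $v_1v_2$ a \emph{supporting edge} of $Y$. For a probe $\pi$, we say that $Y$ is \emph{$\pi$-local} if it is local for the set of entries of $\pi$.
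\end{definition}

\begin{lemma}\label{lem:local}
For all $\rho,s$ and every non-decreasing function $g$ with positive values, there is a number $n=n(\rho,s,g)$ with the following property. If $X,Z\subseteq S$ satisfy $\rk(X)\leq\rho$, $n\leq|X|\leq K-r$ and $|Z|\leq s$, then $X$ has a $Z$-local subset $Y$ with $|Y|\geq g(\rk(Y))$.
\end{lemma}

\begin{proof}
Removing the rows of $Z$ from $\Q$ leaves at most $s+1$ intervals, which we call \emph{row gaps}. \emph{Column gaps} are defined in the same way. Put
\begin{align*}
n_1&=|P|+s|A|+(s+1)\,g(f(\rho,0)), & \rho_1&=f(\rho,n_1),\\
n_2&=s\kappa+(s+1)\,g(f(\rho_1,0)), & n_3&=s+(s+1)(2s+1)^2g(\rho_1),
\end{align*}
and $n=n_1+n_2n_3$.

Suppose first that $X$ contains at least $n_1$ hubs. Then $Y=X\cap(A\times R_1)$ has at least $g(f(\rho,0))$ elements for some row gap $R_1$. It satisfies (L1), and its rank is at most $f(\rho,0)$ by Lemma~\ref{lem:subsets}(iv) and (ii).

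Otherwise, let $X'$ be obtained from $X$ by deleting its hubs. Then $\rk(X')\leq\rho_1$ and $|X'|\geq n_2n_3$. Suppose that some block contains at least $n_2$ elements of $X'$. Then at least $g(f(\rho_1,0))$ of them have their columns in a single column gap. Let $Y$ be the set of all elements of $X'$ in this block and this gap. It satisfies (L2), and its rank is at most $f(\rho_1,0)$ by Lemma~\ref{lem:subsets}(iv) and (iii).

In the remaining case $X'$ meets at least $n_3$ blocks. Discard the at most $s$ blocks that contain a column of $Z$. For a vertex $v$, let $R(v)$ be the band $I_v$ if this contains a row of $Z$, and the row gap containing $I_v$ otherwise. There are at most $2s+1$ possibilities for $R(v)$. Classify each remaining block $T_{v_1v_2}$ by the column gap that contains its columns and by the pair $(R(v_1),R(v_2))$. Some class contains at least $g(\rho_1)$ blocks. Let $Y$ be the set of elements of $X'$ in these blocks. Then $|Y|\geq g(\rho_1)$, and $\rk(Y)\leq\rho_1$ by Lemma~\ref{lem:subsets}(iv). Finally $Y$ satisfies (L2), with the edge of any block in the class as a supporting edge.
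\end{proof}

The next lemma is where the minimality of $\ell$ is used. It is essential that its constant is independent of $h$.

\begin{lemma}\label{lem:sound}
There is a number $m_0$, depending only on $\Gamma,\ell,q$ and $m_1$, with the following property. Let $\pi=(\bar z_1,\dots,\bar z_m,\bar p)$ be a probe in $S$ of size $m=3m_0+1$ which splits a $\pi$-local set $Y$. Then $Y$ satisfies {\rm (L2)}, and there is a vertex $v$ such that the first entry of $\bar z_k$ has its row in $I_v$ for more than $m_0$ values of $k$. Every such $v$ is an end of each supporting edge of $Y$, and some element of $Y$ has its row in $I_v$.
\end{lemma}

\begin{proof}
Fix intervals witnessing that $Y$ is local, and discard any $R_i$ that contains no row of $Y$. Colour each $k\in[m]$ by the similarity class of $\bar z_k\bar p$, together with the information whether each of its rows lies below, in, or above each remaining $R_i$, and on which side of $J$ each of its columns lies. The number of colours is at most some $c$ that depends only on $\Gamma,\ell$ and $q$. Put $m_0=cm_1$.

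In case (L1), two tuples $\bar z_k\bar p$ of the same colour have the same type over $Y$. This is impossible because $m>c$. So we are in case (L2). Call an entry of $\bar z_k$ \emph{active} if it has a row, and this row lies in one of the remaining intervals $R_i$. Such an interval contains a row of $\pi$. It is therefore the band of an end of the supporting edge, and it contains a row of $Y$.

\begin{claim}
At most $m_0$ of the tuples $\bar z_k$ have an entry that is not active.
\end{claim}

\begin{claimproof}
Otherwise $m_1$ of these tuples have the same colour, say $\bar z_1,\dots,\bar z_{m_1}$. Their active entries occupy the same $\ell'<\ell$ coordinates. Define a tuple $\bar z_k^*$ in $\Gamma$ as follows. Each entry of $\bar z_k$ that is not active is replaced by the corresponding entry of $\bar z_1$. Each active entry keeps its sort and its row, and takes the column of the corresponding entry of $\bar z_1$ if it has one.

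We check that $\bar z_k^*\bar p\bar y$ is similar to $\bar z_k\bar p\bar y$ for every tuple $\bar y$ from $Y$. The columns of $\bar z_k^*$ are those of $\bar z_1$, and they all lie outside $J$. Since $1$ and $k$ have the same colour, all comparisons between columns are preserved. The rows of the active entries, of $\bar p$ and of $\bar y$ have not changed. The row of any other entry lies outside the remaining intervals $R_i$, and these intervals contain the rows of $\bar y$ and of the active entries. So the colour determines how it compares with those rows, as well as with the rows of $\bar p$ and of the other entries that are not active.

It follows that the tuples $\bar z_k^*\bar p$, for $k\in[m_1]$, have pairwise distinct types over $Y$. They agree outside the $\ell'$ active coordinates. They thus form an $(\ell',q+\ell-\ell')$-probe of size $m_1$ which splits and avoids $Y$, contradicting (G3).
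\end{claimproof}

Hence at least $2m_0+1$ of the tuples $\bar z_k$ have only active entries. Their first entries lie in at most two bands, and so one of these bands contains more than $m_0$ of them. Conversely, suppose that a band contains the first entries of more than $m_0$ tuples. By the claim one of these entries is active, and so the band is one of the remaining intervals $R_i$.
\end{proof}

\section{Interpreting all graphs}\label{sec:interpret}

We are ready to choose the constants. They are listed in the order in which they depend on one another, and none of them depends on $H$.
\begin{enumerate}
\item Let $m=3m_0+1$. From now on all probes have size $m$, and so have $s=m\ell+q$ entries.
\item By (G2), fix a probe $\pi^*$ consisting of hubs which splits a finite set $Y^*$ without hubs. Choose $h\geq h_0$ so that $\pi^*$ and $Y^*$ together use at most $h$ rows, and $t\geq1$ so that $Y^*$ uses at most $t$ columns. This fixes $\kappa,\rho_0,f$ and $b$.
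\item Let $g(\rho)=\kappa(b(\rho)+t)$, and let $g'$ be a non-decreasing function with
\[g'(\rho)\geq g(\rho)+n\bigl(f(\rho,g(\rho)),s,g\bigr).\]
\item Let $N\geq n(\rho_0,2s,g')$ be a multiple of $\kappa$, and let $K=N+r$.
\end{enumerate}

Let $H$ be a graph without isolated vertices, and let $S=H\star\Gamma$. For each vertex $v$, map the rows of $\pi^*$ and $Y^*$ into $I_v$ by an increasing map, and let $\pi_v$ be the resulting image of $\pi^*$. This is a probe in $S$. Since hubs have no columns, similarity gives:
\begin{equation}\label{eq:true}
\text{$\pi_v$ splits every subset of $S$ that contains $\Col(I_v,j)$ for $t$ different columns $j$.}
\end{equation}
For an arbitrary probe $\pi$ in $S$, let $\lambda(\pi)$ be a vertex $v$ such that more than $m_0$ of its tuples $\bar z_k$ have the row of their first entry in $I_v$. If there are several such vertices we fix one, and if there is none then $\lambda(\pi)$ is undefined.

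\begin{definition}
A set $Y\subseteq S$ is \emph{large} if $|Y|\geq g(\rk(Y))$, and \emph{huge} if $|Y|\geq g'(\rk(Y))$. An \emph{anchor} is a set of $N$ elements of rank at most $\rho_0$. A probe \emph{grips} an anchor $X$ if it splits every large subset of $X$, and \emph{touches} $X$ if it splits every huge subset of $X$.
\end{definition}

Huge sets are large, so a probe that grips an anchor also touches it. For an edge $e$, let $X_e$ be the union of the first $N/\kappa$ columns of $T_e$. This is an anchor by Lemma~\ref{lem:run}. There may be many other anchors, and many probes besides the $\pi_v$. The next proposition shows that they create no shortcuts.

\begin{proposition}\label{prop:anchors}
Let $X$ be an anchor.
\begin{enumerate}[{\rm (i)}]
\item If $\pi$ and $\pi'$ touch $X$, then $\lambda(\pi)$ and $\lambda(\pi')$ are defined, and they are equal or adjacent in $H$.
\item For every edge $uv$, the probe $\pi_u$ grips $X_{uv}$, and $\lambda(\pi_u)=u$.
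\item If $\pi$ grips $X$, then $\pi_{\lambda(\pi)}$ touches $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Z$ be the set of entries of $\pi$ and $\pi'$. By Lemma~\ref{lem:local} and the choice of $N$, the anchor $X$ has a huge $Z$-local subset $Y$. Both probes split $Y$. By Lemma~\ref{lem:sound}, both $\lambda(\pi)$ and $\lambda(\pi')$ are defined and are ends of the same supporting edge.

(ii) Let $Y\subseteq X_{uv}$ be large, of rank $\rho$. Then $Y$ meets at least $b(\rho)+t$ columns. By Lemma~\ref{lem:torn} applied to $I_u\cup I_v$, it contains at least $t$ of these columns entirely. So $\pi_u$ splits $Y$ by (\ref{eq:true}). Now $\lambda(\pi_u)$ is defined by (i), and it equals $u$ because all rows of $\pi_u$ lie in $I_u$.

(iii) Let $u=\lambda(\pi)$, and let $X_1\subseteq X$ be huge, of rank $\rho$. Call a column \emph{relevant} if it contains an element of $X_1$ with row in $I_u$.

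Suppose that fewer than $b(\rho)+t$ columns are relevant. Delete from $X_1$ all elements in these columns. At most $g(\rho)$ elements are lost, so the remaining set $X_2$ has rank at most $f(\rho,g(\rho))$ and size at least $n(f(\rho,g(\rho)),s,g)$. By Lemma~\ref{lem:local}, it has a large $\pi$-local subset $Y$. Since $\pi$ grips $X$, it splits $Y$. By Lemma~\ref{lem:sound}, the set $Y$ contains no hubs and has an element with row in $I_u$. This element lies in a relevant column, contrary to the definition of $X_2$.

So at least $b(\rho)+t$ columns are relevant. Each of them belongs to the block of an edge at $u$, and hence $\Col(I_u,j)\subseteq S$ for every relevant $j$. By Lemma~\ref{lem:torn}, we have $\Col(I_u,j)\subseteq X_1$ for at least $t$ of them. Thus $\pi_u$ splits $X_1$ by (\ref{eq:true}).
\end{proof}

Let $D$ be the set of probes in $S$ that grip some anchor. We join two distinct members of $D$ by an edge if they touch a common anchor, and we write $d$ for the distance in the resulting graph.

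\begin{lemma}\label{lem:metric}
The graph $D$ is defined on the $s$-tuples of $S$ by first-order formulas which have no parameters and do not depend on $H$. It contains $\pi_v$ for every vertex $v$ of $H$. Moreover $d(\pi_u,\pi_v)=\dist_H(u,v)$, and for all $\pi,\pi'\in D$
\[\dist_H(\lambda(\pi),\lambda(\pi'))\ \leq\ d(\pi,\pi')\ \leq\ \dist_H(\lambda(\pi),\lambda(\pi'))+2.\]
\end{lemma}

\begin{proof}
Represent anchors by $N$-tuples of distinct elements. Let $Y$ be one of the finitely many subtuples of such a tuple. There are finitely many possible types of tuples of length at most $r$ over $Y$, and each is described by a quantifier-free formula. So the statement $\rk(Y)=\rho$ is first-order for each of the finitely many possible values $\rho$. That a probe splits $Y$ is a quantifier-free statement. Hence being an anchor, gripping and touching are all first-order, and so are the vertex and edge sets of $D$.

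By Proposition~\ref{prop:anchors}(ii), each $\pi_v$ is in $D$, and $\pi_u$ is adjacent to $\pi_v$ whenever $uv$ is an edge of $H$. By (i), the map $\lambda$ is defined on $D$ and does not increase distances. By (iii), every $\pi\in D$ is equal or adjacent to $\pi_{\lambda(\pi)}$. The assertions about $d$ follow.
\end{proof}

It remains to absorb the additive error by subdividing.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given a graph $G$, form $H$ by replacing every edge with a path of length $23$, and attaching three pendant paths of length $5$ to every vertex of $G$. Let $S_G=H\star\Gamma$. This structure belongs to $\Cl$ and has $O(|V(G)|+|E(G)|)$ elements. Its relations are read off the finite table describing $\Gamma$, so it is computable in polynomial time.

Call $\pi\in D$ \emph{central} if there are $\pi^1,\pi^2,\pi^3\in D$ with $d(\pi,\pi^i)\leq5$ for all $i$, and $d(\pi^i,\pi^j)\geq10$ for all $i\neq j$. For every $v\in V(G)$ the probe $\pi_v$ is central, as witnessed by the probes at the ends of the three pendant paths.

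Conversely, let $\pi$ be central. By Lemma~\ref{lem:metric}, the ball of radius $5$ around $\lambda(\pi)$ in $H$ contains three vertices at pairwise distance at least $8$. If this ball contained no vertex of $G$, then it would be a path of length $10$, which has no such triple. So there is a vertex $v(\pi)\in V(G)$ within distance $5$ of $\lambda(\pi)$, and it is clearly unique.

For central $\pi$ and $\pi'$, put $\Delta=\dist_G(v(\pi),v(\pi'))$. Lemma~\ref{lem:metric} gives
\[23\Delta-10\ \leq\ d(\pi,\pi')\ \leq\ 23\Delta+12.\]
Hence $v(\pi)=v(\pi')$ exactly when $d(\pi,\pi')\leq12$, and these vertices are adjacent in $G$ exactly when $13\leq d(\pi,\pi')\leq35$. Let $\nu$ define the central probes, and let $\varepsilon$ and $\eta$ express these two conditions. These formulas are first-order by Lemma~\ref{lem:metric}, and the interpretation $\Int$ that they form satisfies $\Int(S_G)\cong G$.

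Finally, $(G,\psi)\mapsto(S_G,\psi^\Int)$ is a polynomial-time reduction from model checking on graphs to model checking on $\Cl$, and the new sentence depends only on $\psi$. The former problem is $\AW$-hard \cite{DFT}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\Cl$ be a hereditary, monadically independent class of finite structures in a finite relational language.
\begin{enumerate}[{\rm (i)}]
\item Assuming the Exponential Time Hypothesis, no algorithm decides $S\models\psi$ for $S\in\Cl$ in time $F(\psi)\,|S|^{o(k)}$, where $k$ is the quantifier rank of $\psi$ and $F$ is computable.
\item The set of first-order sentences that hold in all members of $\Cl$ is undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\psi$ expresses the existence of a $k$-clique, then $\psi^\Int$ has quantifier rank $O(k)$. Such an algorithm would therefore find $k$-cliques in time $F'(k)\,|V(G)|^{o(k)}$, which contradicts the hypothesis by \cite{CHKX}.

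(ii) Let $\chi$ express that $\Int(S)$ exists. A sentence $\psi$ holds in some graph if and only if $\chi\wedge\psi^\Int$ holds in some member of $\Cl$. The former property is undecidable by Trakhtenbrot's theorem for graphs (see \cite{EF}).
\end{proof}

\section{Some Questions}

We close with three questions about the form of Theorem~\ref{th:main}. Our interpretation uses tuples and a quotient, whereas for classes of graphs the one in \cite{DMT24} uses single vertices.

\begin{question}
Does every hereditary, monadically independent class of relational structures interpret all graphs on single elements, without parameters and without a quotient?
\end{question}

Universal quantifiers cannot be avoided in general. Permutations, viewed as pairs of linear orders, form a hereditary and monadically independent class. On this class existential sentences reduce to pattern matching, which is fixed-parameter tractable \cite{GM}.

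\begin{question}
Is model checking for $\exists^*\forall^*$ sentences $\mathsf{W}[1]$-hard on every hereditary, monadically independent class?
\end{question}

Lastly, if the language is infinite then our argument applies to a finite reduct. However, it gives no way to compute the remaining relations of $S_G$.

\begin{question}
Which effectiveness assumptions on a hereditary, monadically independent class in an infinite relational language suffice for $\AW$-hardness?
\end{question}

\end{document}
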